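\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks]{hyperref}
\setenumerate[0]{label=(\alph*)}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\epsilon}
\newcommand{\A}{\mathcal{A}}

\title{Online Coloring in Random Order Is as Easy as\\ Coloring a Random Sample}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A simple graph of maximum degree $\Delta=\omega(\log n)$ can be edge colored online with $(1+o(1))\Delta$ colors, which asymptotically matches Vizing's theorem. We show that under random arrivals this is one case of a general principle. We give a single online algorithm that colors the vertices of \emph{any} graph $G$ of maximum degree $\Delta=\omega(\log n)$ with $\E\,\chi(G[V_\rho])/\rho+o(\Delta)$ colors. Here $V_\rho$ contains each vertex with probability $\rho$, and $\rho\Delta$ tends to infinity slowly. It is enough that most of the sample can be colored fractionally.

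It follows that random-order online edge coloring attains the best offline bound in terms of the maximum degree for every class of bounded-rank hypergraphs that is closed under deleting edges. For rank $k$, maximum degree $D=\omega(\log n)$ and arbitrary codegrees, this gives $(k-1+1/k+o(1))D$ colors, which is optimal when $k-1$ is a prime power. The same algorithm attains Reed's bound with near-cliques in place of cliques. It also uses $\chi(G)+o(n)$ colors on every graph whose chromatic number is stable under adding $o(n^2)$ edges. We place no restriction on running time.
\end{abstract}

\tableofcontents

\section{Introduction}

A proper coloring of a graph gives different colors to adjacent vertices, and an edge coloring of a graph or hypergraph is a proper coloring of its line graph. If the maximum degree is $D$, the theorems of K\H{o}nig, Vizing and Shannon give edge colorings with $D$ colors for bipartite multigraphs, $D+1$ colors for simple graphs, and $3D/2$ colors for all multigraphs. The greedy algorithm may need $2D-1$.

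In the online setting, the edges arrive one by one and each must be colored on arrival. Bar-Noy, Motwani and Naor \cite{BMN92} showed that greedy is optimal for small $D$, and conjectured that $(1+o(1))D$ colors suffice for simple graphs with $D=\omega(\log n)$. The first progress was for edges arriving in a uniformly random order. Aggarwal, Motwani, Shah and Zhu \cite{AMSZ03} obtained $(1+o(1))D$ colors for bipartite multigraphs with $D=\omega(n^2)$. For simple graphs with $D=\omega(\log n)$, Bahmani, Mehta and Motwani \cite{BMM12} obtained $1.26D$, and Bhattacharya, Grandoni and Wajc \cite{BGW21} obtained $(1+o(1))D$. Dudeja, Goswami and Saks \cite{DGS24} showed that the randomized greedy algorithm also attains this bound. Blikstad, Svensson, Vintan and Wajc \cite{BSVW24,BSVW25} proved the conjecture for adversarial orders.

Each of these results concerns one particular coloring theorem. In this paper we ask which coloring theorems remain true online, and we give a general answer for random orders: any bound that survives random sampling does, regardless of how it was proved. We work with vertex coloring, which contains all of the edge coloring problems above. Let $V_\rho$ contain each vertex independently with probability $\rho$.

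\begin{theorem}[Informal version of Theorem~\ref{thm:main}]\label{thm:informal}({\bf General graphs})
Let $\Delta=\omega(\log n)$ and $\rho=d/\Delta$, where $d\to\infty$ and $d\le(\Delta/\log n)^{o(1)}$. There is an online algorithm $\A$ that, on any $n$-vertex graph $G$ of maximum degree at most $\Delta$ presented in random order, uses with high probability at most
\[
\frac{\E\,\chi(G[V_\rho])}{\rho}+o(\Delta)\quad\text{colors.}
\]
\end{theorem}

The first term is the cost of cutting the input into $1/\rho$ random batches and coloring each batch optimally, offline, with its own palette. The theorem says that an algorithm with no lookahead does as well. The formal version is stronger: the sample need only be colored fractionally, and a few of its vertices may be discarded. This makes it easy to apply.

\begin{corollary}[Informal version of Corollary~\ref{cor:hyper}]({\bf Edge coloring})
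Let $\mathcal H$ be a class of hypergraphs of bounded rank, with repeated edges allowed, that is closed under deleting edges. Suppose that its members of maximum degree at most $D$ can be edge colored offline, even fractionally, with $(\gamma+o(1))D$ colors. Then for $D=\omega(\log n)$ they can be edge colored online in random order with $(\gamma+o(1))D$ colors.
\end{corollary}

This gives online versions of the theorems of K\H{o}nig, Vizing and Shannon, and of the Pippenger--Spencer theorem \cite{PS89} for linear hypergraphs. It also covers hypergraphs with arbitrary codegrees, for which we know of no earlier optimal online bound. A theorem of F\"uredi, Kahn and Seymour \cite{FKS93} gives $\gamma=k-1+1/k$ for the class of all hypergraphs of rank $k$. This is optimal, even offline, whenever a projective plane of order $k-1$ exists.

For vertex coloring, Reed's conjecture asserts that $\chi\le\lceil(\Delta+1+\omega)/2\rceil$, where $\omega$ is the clique number (see \cite{MR02}). Let $\omega_\eta(G)$ be the largest size of a vertex set in which every member is nonadjacent to at most $\eta\Delta$ other members.

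\begin{corollary}[Informal version of Corollary~\ref{cor:reed}]({\bf Reed's bound})
Fix $\eta>0$ and let $\Delta=\omega(\log n)$. In random order, $\A$ uses at most $(\Delta+\omega_\eta)/2+o(\Delta)$ colors on every graph, and at most $\omega_\eta+o(\Delta)$ colors on every perfect graph. If a fixed graph $K_{2,\dots,2}$ is excluded as an induced subgraph, then $\omega_\eta$ may be replaced by $\omega$.
\end{corollary}

\begin{corollary}[Informal version of Corollary~\ref{cor:dense}]({\bf Dense case})
Suppose that adding $o(n^2)$ edges to $G$ can raise its chromatic number by only $o(n)$. Then in random order $\A$ uses $\chi(G)+o(n)$ colors.
\end{corollary}

Section~\ref{sec:further} shows that the random order is necessary, and that $\chi(G)+o(\Delta)$ cannot be attained on all graphs. Our algorithm is told the length of the input and, in general, does not run in polynomial time. It is also far from greedy, so it does not bear on the question in \cite{BMN92,DGS24} about randomized greedy under adversarial orders.

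\paragraph{Related Work on Vertex Coloring.}
Online vertex coloring in random order has been studied recently in \cite{BGLP24,XLL26,YY26}. Our error term is $o(\Delta)$, so our results are informative when the number of colors is linear in $\Delta$, as it is in edge coloring. Our hypothesis is also related to palette sparsification \cite{ACK19}. By Proposition~\ref{prop:bounds}(d), a graph that is likely to be $q$-colorable from sufficiently short random lists can be colored online in random order with $q+o(\Delta)$ colors.

\subsection{Our Approach}

We first build a single color class. Given vertex weights, we want to choose online an independent set that is as heavy as the best one in $V_\rho$. A color uses up only the vertices it accepts, so we can afford to show it many more candidates than $V_\rho$ contains.

The rule for accepting a candidate uses earlier arrivals as a stand-in for the future. We maintain a partition function over all ways of extending the current independent set by these \emph{training} vertices. We delete the training vertices gradually, and we accept a candidate when it increases the partition function by a factor of at least $e$. The logarithm of the partition function initially measures the offline optimum of a sample, and finally measures the weight of our set. A training vertex is costly to delete only if it would have been accepted as a candidate. So if candidates are plentiful, their gains should pay for the deletions.

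The difficulty is that our independent set was chosen using the training vertices, so they no longer behave like fresh ones. We resolve this by making the training set much larger than the candidate set. For each fixed set of accepted candidates, the costly deletions are controlled by a martingale in \emph{reversed} time, and we can afford to sum over all such sets. This is the Main Lemma, Lemma~\ref{lem:main}.

Two further steps turn heavy independent sets into a coloring. Multiplicative weights gives a family of rules that serves every vertex equally well. The weights may become exponentially far apart, and we handle this by offering each color to heavier vertices at earlier times. We then run one independent copy of a random rule for each color, with random starting times. At almost every moment, an arriving vertex is acceptable to many colors and takes one of them. The few vertices that are left over are colored greedily from a separate palette.

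\paragraph{Comparison to Prior Work.}
The analyses in \cite{BGW21,DGS24} control the colors that are free at both ends of an edge. They rely on the structure of simple graphs, and our proof has no counterpart of this step. We do borrow several familiar ideas. Building an online coloring one color class at a time, with a greedy backup, follows Cohen, Peng and Wajc \cite{CPW19}. Learning from a prefix of a random order appears in \cite{AMSZ03,DH09}. Hard-core distributions were used for edge coloring by Kahn \cite{Kahn96}, and potentials evaluated on a simulated future are used in online learning \cite{RSS12}. We also use multiplicative weights \cite{AHK12} and shifting \cite{HM85}. The main new ingredient is Lemma~\ref{lem:main}, which uses nothing about independent sets except that they are closed under taking subsets.

\paragraph{Paper Outline.}
Section~\ref{sec:prelims} states the theorem formally and sets up notation, and Section~\ref{sec:mart} lists the inequalities we need. Section~\ref{sec:mainlemma} proves the Main Lemma. Section~\ref{sec:coloring} completes the algorithm and its analysis. Section~\ref{sec:apps} proves the corollaries, and Section~\ref{sec:further} discusses limitations and open problems.

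\section{Preliminaries}\label{sec:prelims}

\subsection{Online Coloring}

Let $G=(V,E)$ have $n\ge2$ vertices and maximum degree at most $\Delta$. The algorithm knows $n$ and $\Delta$. The vertices arrive in a uniformly random order. When a vertex arrives, the algorithm learns only which earlier vertices are adjacent to it, and must give it a color that none of them has.

For $w:V\to\mathbb R_{\ge0}$ and $S\subseteq V$, write $w(S)=\sum_{v\in S}w(v)$, and let $\alpha_w(S)$ be the largest weight of an independent subset of $S$. By linear programming duality, the fractional chromatic number is $\chi_f(G)=\max_{w\ne0}w(V)/\alpha_w(V)$.

\begin{definition}[Sampled chromatic number]
For $\rho\in(0,1]$, let
\[
\chi_\rho(G)=\max_{w\ne0}\frac{w(V)}{\E\,\alpha_w(V_\rho)}.
\]
\end{definition}

\begin{theorem}\label{thm:main}({\bf General graphs})
For every $\eps>0$ there are a constant $N=N(\eps)$ and a randomized online algorithm $\A$ such that the following holds. Let $d\ge2$ and $\Delta\ge d^N\ln n$. Given $n$, $\Delta$ and $d$, the algorithm properly colors any $n$-vertex graph $G$ of maximum degree at most $\Delta$. If the vertices arrive in random order, then with probability at least $1-\exp(-\Delta/d^N)$ it uses at most $\chi_{d/\Delta}(G)+\eps\Delta$ colors.
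\end{theorem}

The next proposition gives ways to bound $\chi_\rho$. Part (b) yields Theorem~\ref{thm:informal}.

\begin{proposition}\label{prop:bounds}
Let $\rho\in(0,1]$ and $\delta\in[0,1)$.
\begin{enumerate}
\item $\chi_f(G)\le\chi_\rho(G)\le\Delta+1/\rho$.
\item $\chi_\rho(G)\le(\E\,\chi(G[V_\rho])+1)/\rho$.
\item Suppose that a random set $W\subseteq V_\rho$ always satisfies $\chi_f(G[W])\le y$, and that $\Pr[v\in W\mid v\in V_\rho]\ge1-\delta$ for all $v$. Then $\chi_\rho(G)\le y/((1-\delta)\rho)$.
\item Suppose that each vertex puts each of $q$ colors in its list independently with probability $\rho$, and that $G$ can be colored from these lists with probability at least $1-\delta$. Then $\chi_\rho(G)\le q/(1-\delta)$.
\end{enumerate}
\end{proposition}
\begin{proof}
The first inequality in (a) is immediate. For the second, order $V_\rho$ randomly and keep each vertex that precedes all of its sampled neighbors. This gives an independent set, which by Jensen's inequality contains each vertex with probability at least $\rho/(1+\rho\Delta)$.

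For (b), use $\alpha_w(S)\ge w(S)/\chi(G[S])$ for nonempty $S$, and then Jensen's inequality:
\[
\E\,\alpha_w(V_\rho)\ge\sum_v\rho\,w(v)\,\E\frac1{\chi(G[V_\rho\cup\{v\}])}\ge\frac{\rho\,w(V)}{\E\,\chi(G[V_\rho])+1}.
\]
For (c), take expectations in $\alpha_w(V_\rho)\ge w(W)/y$. For (d), let $S_i$ be the set of vertices whose lists contain color $i$. Each $S_i$ is distributed as $V_\rho$, and $\sum_i\alpha_w(S_i)\ge w(V)$ whenever the coloring exists.
\end{proof}

\subsection{The probability space}

Until Section~\ref{sec:final} we work with Poisson processes in place of a random order. A \emph{sample of $U\subseteq V$ of intensity $a$} is a Poisson process on $U\times[0,1]$ in which each vertex occurs at rate $a/\Delta$. Its points are pairs $(v,t)$, and a vertex may occur more than once. If $U$ is not mentioned, then $U=V$. A \emph{stream} is a Poisson process on a time interval in which each vertex of $V$ occurs at rate $1/\Delta$. After rescaling time, a stream of length $a$ is a sample of intensity $a$.

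A vertex $v$ is \emph{compatible} with an independent set $I$ if $v\notin I$ and $I+v$ is independent. The parameter $c$ below is fixed in Definition~\ref{def:params}.

\begin{definition}[Rules, runs and exposure]
A \emph{rule} gives each vertex $v$ a \emph{window} $[j(v),j(v)+1)$, where $j(v)$ is a nonnegative integer. For each time $t$ and independent set $I$, it also specifies a set of \emph{acceptable} vertices. An acceptable vertex must be compatible with $I$ and must have $t$ in its window.

A \emph{run} of the rule starts from $I=\emptyset$ at time $0$. Each vertex is offered at rate $c/\Delta$, and an offered vertex is added to $I$ if it is acceptable. The \emph{exposure} $g(v)\in[0,1]$ is the total time during which $v$ is acceptable.
\end{definition}

One sample of intensity $c$ suffices to perform a run: the point $(v,t)$ is offered at time $j(v)+t$. The final set $I$ of a run satisfies
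\begin{equation}\label{eq:exposure}
\Pr[v\in I]=\frac c\Delta\,\E\,g(v).
\end{equation}

All of our rules and weights will be built from samples, in the following sense. If $S$ is the set of vertices in the samples used so far, then the weight and the window of $v$ can be computed from $G[S+v]$ and the stored random choices. Likewise, whether $v$ is acceptable can be computed from $G[(S\cup I)+v]$. Thus they are defined for every vertex, and an online algorithm can evaluate them on the vertices it has seen.

\subsection{Technical parameters}

We assume that $1/\eps$ is an integer and $\eps\le1/100$, and we prove Theorem~\ref{thm:main} with $40\eps$ in place of $\eps$. We also assume $n>\eps\Delta$, since otherwise every vertex can have its own color. Put
\[
\rho=d/\Delta,\qquad q=\max\{\chi_\rho(G),\eps\Delta\}.
\]
By Proposition~\ref{prop:bounds}(a), $\eps\Delta\le q\le2\Delta$. The number $q$ is used only in the analysis.

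\begin{definition}[Technical parameters]\label{def:params}~
\begin{itemize}
\item $K=\eps^{-2/\eps}$ is the range of weights handled by the Main Lemma.
\item $\beta=K(\ln(2d)+8)/\eps$ multiplies the weights in the partition function.
\item $c=2e^\beta$ is the intensity of the candidates, and $b=ce^\beta$ is the intensity of a training sample.
\item $\Theta=\eps\Delta/(12c)$ is the length of stream that is colored from one palette.
\item $L=c/\eps^2$ is the factor by which a run is slowed down when it builds a color class.
\item $R=\lfloor\eps\Theta/(2L+b+c)\rfloor$ is the number of rounds of multiplicative weights.
\item $H=2RL\le\eps\Theta$ bounds the duration of a slowed run.
\end{itemize}
\end{definition}

The numbers $b$, $c$, $L$, $\Delta/\Theta$ and $\Delta/R$ are bounded by powers of $d$ whose exponents depend only on $\eps$. By taking $N$ large, we may assume that $n$, $\Theta$ and $R$ exceed any such power, and that $\rho\le1/2$. We call an event \emph{likely} if it fails with probability at most $nd^C\exp(-\Delta/d^C)$ for some $C=C(\eps)$. An intersection of $d^{O_\eps(1)}$ likely events is likely. For large $N$, a likely event has the probability required in Theorem~\ref{thm:main}.

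\section{Background on martingales}\label{sec:mart}

Besides the Chernoff bounds for binomial, Poisson and hypergeometric variables, we use three standard facts.

\begin{lemma}\label{lem:mart}~
\begin{enumerate}
\item Consider a counting process on a bounded interval with a bounded predictable rate. Let $Y$ be its number of points and $\Lambda$ the integral of its rate. Then $\E Y=\E\Lambda$ and $\E\exp(Y-(e-1)\Lambda)\le1$.
\item Let $X_1,\dots,X_R\in[0,1]$ be adapted to a filtration, and let $\mu_r$ be the conditional mean of $X_r$ given the past. Then $\E\exp(\eps\sum_rX_r-(e^\eps-1)\sum_r\mu_r)\le1$.
\item Let $F$ be a function of $Q$ independent variables that changes by at most $c$ when any one variable is changed. Then $\Pr[F\ge\E F+x]\le\exp(-2x^2/(Qc^2))$.
\end{enumerate}
\end{lemma}

Part (a) comes from the exponential martingale of a point process \cite{Bre81}. Part (b) follows from $e^{\eps x}\le1+(e^\eps-1)x$ on $[0,1]$. Part (c) is McDiarmid's inequality \cite{McD89}.

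\section{Main Lemma}\label{sec:mainlemma}

\subsection{Comparable weights}

\begin{lemma}[Main Lemma]\label{lem:main}
Let $U\subseteq V$ and $w:U\to[1/K,1]$. From a sample $T$ of $U$ of intensity $b$, we can build a rule that accepts only vertices of $U$, has all windows equal to $[0,1)$, and satisfies
\[
\E\,w(I)\ge(1-\eps)\frac{w(U)}q.
\]
Here $I$ is the final set of a run, and the expectation is over $T$ and the run.
\end{lemma}

\begin{proof}
For an independent set $S\subseteq U$ and $t\in[0,1]$, define
\[
Z(S,t)=\sum_Jb^{-|J|}e^{\beta(w(S)+w(J))}.
\]
The sum is over all sets $J$ of points of $T$ with times greater than $t$ whose vertices are distinct, lie outside $S$, and form an independent set together with $S$. The empty set is included, so $Z(S,t)>0$. For $v\in U$, let
\[
x_v(S,t)=\begin{cases}Z(S+v,t)/Z(S,t)&\text{if $v$ is compatible with $S$,}\\0&\text{otherwise.}\end{cases}
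\]
Every $J$ that is counted for $S+v$ is also counted for $S$, so $x_v(S,t)\le e^\beta$. The rule declares $v$ acceptable at $(S,t)$ exactly when $x_v(S,t)\ge e$.

Let $B$ be the sample of $U$ of intensity $c$ that drives the run, and let $I_t$ be the set accepted strictly before time $t$. Almost surely all points of $T$ and $B$ have different times. Put $\mu=|U|/\Delta$, so that $\E|T|=b\mu$ and $\E|B|=c\mu$. We follow the potential $\ln Z(I_t,t)$, whose final value is $\beta w(I)$.

\paragraph{The initial value.}
Form $T'$ by keeping each point of $T$ with probability $2d/b\le1$. Then
\[
Z(\emptyset,0)=\E\Big[\sum_{J\subseteq T'}(2d)^{-|J|}e^{\beta w(J)}\;\Big|\;T\Big],
\]
where $J$ again ranges over sets of points with distinct, pairwise nonadjacent vertices. Keep only the term of the heaviest $J$, and use $|J|\le Kw(J)$. Each vertex of $U$ occurs in $T'$ independently with probability $1-e^{-2\rho}\ge\rho$. So by the definition of $\chi_\rho$, the heaviest $J$ has expected weight at least $w(U)/q$. Jensen's inequality now gives
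\begin{equation}\label{eq:start}
\E\ln Z(\emptyset,0)\ge(\beta-K\ln(2d))\frac{w(U)}q.
\end{equation}

\paragraph{The changes in the potential.}
Each accepted candidate raises the potential by at least $1$. The only other changes occur at points $(u,t)\in T$. Separating the sets $J$ according to whether they contain this point gives
\[
Z(I_t,t^-)=Z(I_t,t)\Big(1+\frac{x_u(I_t,t)}b\Big).
\]
Hence the potential drops by at most $x_u(I_t,t)/b$ at this point. Define
\[
Y=\big|\{(u,t)\in T:x_u(I_t,t)\ge e\}\big|,\qquad
A=\frac1\Delta\int_0^1\big|\{u\in U:x_u(I_t,t)\ge e\}\big|\,dt.
\]
Adding up all the changes, we obtain
\begin{equation}\label{eq:path}
\beta w(I)\ge\ln Z(\emptyset,0)+|I|-\frac{e|T|+e^\beta Y}b.
\end{equation}
The candidates are independent of $T$. Conditioning on $T$ and applying Lemma~\ref{lem:mart}(a) gives
\begin{equation}\label{eq:gain}
\E|I|=c\,\E A.
\end{equation}

\paragraph{The costly deletions.}
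We claim that
\begin{equation}\label{eq:loss}
\E Y\le(e-1)b\,\E A+c\mu\ln2.
\end{equation}
Condition on $B$. Fix a subset $B'\subseteq B$ whose vertices are distinct and pairwise nonadjacent, and let $I'_t$ consist of the vertices of its points with times less than $t$. Define $Y_{B'}$ and $A_{B'}$ as above, with $I'_t$ in place of $I_t$.

The path $I'_t$ does not depend on $T$. Therefore $x_u(I'_t,t)$ depends on $T$ only through the points with times greater than $t$. If we reveal $T$ from time $1$ down to time $0$, then $Y_{B'}$ counts the points of a process whose predictable rate has integral $bA_{B'}$. By Lemma~\ref{lem:mart}(a),
\[
\E\big[\exp(Y_{B'}-(e-1)bA_{B'})\mid B\big]\le1.
\]
The set of points that the run actually accepts is one of these subsets $B'$. Summing over all of them gives
\[
\E\big[\exp(Y-(e-1)bA)\mid B\big]\le2^{|B|}.
\]
Jensen's inequality, followed by averaging over $B$, proves \eqref{eq:loss}.

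\paragraph{Conclusion.}
Take expectations in \eqref{eq:path} and substitute \eqref{eq:start}, \eqref{eq:gain} and \eqref{eq:loss}:
\[
\beta\,\E w(I)\ge(\beta-K\ln(2d))\frac{w(U)}q+\big(c-(e-1)e^\beta\big)\E A-\Big(e+\frac{ce^\beta\ln2}b\Big)\mu.
\]
The middle term is nonnegative because $c=2e^\beta$. The last term is at least $-4\mu$ because $b=ce^\beta$. Finally, $\mu\le Kw(U)/\Delta\le2Kw(U)/q$. So the right side is at least
\[
\big(\beta-K(\ln(2d)+8)\big)\frac{w(U)}q=(1-\eps)\beta\,\frac{w(U)}q.\qedhere
\]
\end{proof}

\subsection{Arbitrary weights}

To allow a large range of weights without increasing $b$ or $c$, we split the vertices into well-separated classes and let the heavier classes go first.

\begin{lemma}\label{lem:weights}
Let $w:V\to[e^{-R},1]$. From a sample of intensity $b$ and an independent random shift, we can build a rule whose windows lie in $[0,2R]$ and which satisfies
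\[
\E\,w(I)\ge(1-3\eps)\frac{w(V)}q.
\]
\end{lemma}

\begin{proof}
Choose $\theta$ uniformly from $\{0,\dots,1/\eps-1\}$, and put
\[
\ell(v)=\theta+\Big\lfloor\frac{\ln(1/w(v))}{\ln(1/\eps^2)}\Big\rfloor,\qquad j(v)=\lfloor\eps\,\ell(v)\rfloor.
\]
Since $j(v)\le1+\eps R$, all windows lie in $[0,2R]$. Discard $v$ if $\ell(v)$ is a multiple of $1/\eps$. The expected discarded weight is $\eps w(V)$. \emph{Class $j$} consists of the remaining vertices with $j(v)=j$. Its weights lie in $[W_j/K,W_j]$, where $W_j=\eps^{2(j/\eps-\theta)}$. If $u$ is in a later class than $v$, then $\ell(u)\ge\ell(v)+2$, and so $w(u)\le\eps^2w(v)$.

Let $U_j$ be the set of vertices in class $j$ with no neighbor among the accepted vertices of earlier classes. During $[j,j+1)$, use the rule of Lemma~\ref{lem:main} for $U_j$, with weights $w/W_j$ and with the training sample restricted to $U_j$.

Condition on $\theta$ and on the training points and candidates of all earlier classes. This determines $U_j$ and leaves the law of its own training points and candidates unchanged. So Lemma~\ref{lem:main} applies, and summing over $j$ gives
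\[
\E\,w(I)\ge\frac{1-\eps}q\,\E\sum_jw(U_j).
\]
An accepted vertex $v$ removes weight at most $\Delta\eps^2w(v)$ from later classes. Hence
\[
\E\sum_jw(U_j)\ge(1-\eps)w(V)-\Delta\eps^2\,\E\,w(I).
\]
Since $\Delta\eps^2/q\le\eps$, we get $(1+\eps)\E\,w(I)\ge(1-\eps)^2w(V)/q$, which implies the lemma.
\end{proof}

\section{From Independent Sets to Colorings}\label{sec:coloring}

\subsection{Learning a balanced family of rules}

We next find rules that give almost every vertex a large exposure on average. We also compute a number $p$ that tells the algorithm how many colors it needs.

\begin{lemma}\label{lem:learn}
From independent samples of total intensity at most $2\Theta$, we can build $R$ rules with windows in $[0,2R]$, and a number $p\in[\frac1{4c},\frac1{\eps c}]$, such that the following statements are likely. Here $\bar g(v)$ is the expected exposure of $v$ in a fresh run of one of these $R$ rules, chosen uniformly.
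\begin{enumerate}
\item $p\ge(1-5\eps)\Delta/(cq)$.
\item All but at most $\eps\Delta$ vertices satisfy $\bar g(v)\ge(1-2\eps)p$.
\end{enumerate}
\end{lemma}

\begin{proof}
In round $r=1,\dots,R$, set
\[
w_r(v)=\exp\Big(-\eps\sum_{i<r}g_i(v)\Big)\in[e^{-R},1].
\]
Build rule $r$ by applying Lemma~\ref{lem:weights} to $w_r$ with a fresh training sample. Run it once on a fresh sample of intensity $c$, and let $g_r(v)$ be the exposure of $v$ in this run. By induction, $g_r(v)$ and $w_{r+1}(v)$ can be computed from the graph induced by $v$ and the samples so far.

After the last round, let $\hat g(v)=\frac1R\sum_rg_r(v)$, and take a fresh test sample of intensity $\Theta$. Let $p$ be the minimum of $\hat g$ over the test sample, truncated to the interval $[\frac1{4c},\frac1{\eps c}]$. (The minimum of an empty sample is $\infty$.) The total intensity used is $R(b+c)+\Theta\le2\Theta$.

Put $p^*=\Delta/(cq)\in[\frac1{2c},\frac1{\eps c}]$. By Lemma~\ref{lem:weights} and \eqref{eq:exposure}, the conditional expectation of $\sum_vw_r(v)g_r(v)$ given the earlier rounds is at least $(1-3\eps)p^*w_r(V)$. Since $e^{-\eps x}\le1-\eps(1-\eps/2)x$ on $[0,1]$, it follows that
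\[
\E\,w_{R+1}(V)\le n\exp\big(-\eps(1-4\eps)p^*R\big).
\]
We have $w_{R+1}(v)=\exp(-\eps R\hat g(v))$. By Markov's inequality, with probability at least $1-n\exp(-\eps^2p^*R)$ every vertex satisfies
\[
\hat g(v)\ge(1-5\eps)p^*\ge\frac1{4c}.
\]
On this event (a) holds, and $p$ is at most the minimum of $\hat g$ over the test sample.

With probability at least $1-e^{-\eps\Theta}$, the test sample contains one of the $\lceil\eps\Delta\rceil$ vertices with the smallest values of $\hat g$. If both events hold, then at most $\eps\Delta$ vertices have $\hat g(v)<p$.

Finally, apply Lemma~\ref{lem:mart}(b) to $g_1(v),\dots,g_R(v)$, regarding rule $r$ as part of the past of run $r$. The conditional means sum to $R\bar g(v)$. So with probability at least $1-n\exp(-\eps^2R/(4c))$, every vertex satisfies
\[
\eps\hat g(v)-(e^\eps-1)\bar g(v)\le\frac{\eps^2}{4c}\le\eps^2p.
\]
Since $e^\eps-1\le\eps(1+\eps)$, each vertex with $\hat g(v)\ge p$ then has $\bar g(v)\ge\frac{1-\eps}{1+\eps}\,p\ge(1-2\eps)p$.
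\end{proof}

\subsection{Coloring a stream}

Fix the rules and the number $p$ from Lemma~\ref{lem:learn}. We assign the points of an independent stream on $[0,\Theta]$ to
\[
Q=\Big\lceil\frac{\Theta+H}{cp}\Big\rceil\le5\Theta
\]
colors. Colors compete for the points of the stream, which could make them dependent. To prevent this, each color has a private \emph{reserve}, an independent sample of intensity $c$ that replaces the offers it loses.

\begin{definition}[Stream procedure]\label{def:stream}
Each color $i$ independently chooses one of the $R$ rules uniformly, and a starting time $s_i$ uniformly from $[-H,\Theta]$. It keeps an independent set $I_i$, initially empty, and its \emph{local time} at time $t$ is $(t-s_i)/L$. Let $M(v,t)$ be the set of colors whose rule finds $v$ acceptable at this local time, given the set $I_i$ just before time $t$. Put $m(v,t)=|M(v,t)|$ and
\[
\pi(v,t)=\begin{cases}\min\{\eps^2,1/m(v,t)\}&\text{if }t\in[0,\Theta],\\0&\text{otherwise,}\end{cases}
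\]
where $1/0=\infty$. Starting at time $-H$, process the following events in order of time.
\begin{enumerate}
\item At a stream point $(v,t)$, choose at most one color from $M(v,t)$, each with probability $\pi(v,t)$. If color $i$ is chosen, \emph{assign} the point to $i$ and add $v$ to $I_i$.
\item A point $(v,s)$ of the reserve of color $i$ is processed at the time $t$ when the local time of $i$ is $j(v)+s$. Here $j(v)$ is the start of the window of $v$ in the rule of $i$. If $i\in M(v,t)$, add $v$ to $I_i$ with probability $1-\pi(v,t)/\eps^2$.
\end{enumerate}
\end{definition}

The vertices assigned to color $i$ all lie in $I_i$, so they are pairwise nonadjacent.

\begin{lemma}\label{lem:stream}
Suppose that Lemma~\ref{lem:learn}(b) holds. Then it is likely that, for every $u\in V$, at most $10\eps\Theta$ stream points with vertices in $N(u)$ are left unassigned.
\end{lemma}

\begin{proof}
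Condition on the choices of rules and starting times, and reveal the points of the stream and the reserves as they are processed. If $i\in M(v,t)$, then $v$ is added to $I_i$ at rate
\[
\frac{\pi(v,t)}\Delta+\frac c{L\Delta}\Big(1-\frac{\pi(v,t)}{\eps^2}\Big)=\frac c{L\Delta},
\]
where we used $c/L=\eps^2$. Otherwise the rate is zero. Thus the transition rates of $I_i$ depend only on $t$ and $I_i$, and no two sets change at the same time. So the processes $I_1,\dots,I_Q$ are independent, and each is a run of its rule slowed down by the factor $L$. Removing the conditioning, the $Q$ triples consisting of a rule, a starting time and a run are independent and identically distributed.

Call $v$ \emph{good} if $\bar g(v)\ge(1-2\eps)p$. Fix a good vertex $v$ and a time $t\in[0,\Theta]$. The variable $t-s_i$ is uniform on an interval of length $\Theta+H$. This interval contains $[0,H]$, and so covers the whole slowed run. Hence $\Pr[i\in M(v,t)]=L\bar g(v)/(\Theta+H)$, and $m(v,t)$ is binomial with mean
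\[
\frac{QL\bar g(v)}{\Theta+H}\ge\frac{L\bar g(v)}{cp}\ge\frac{1-2\eps}{\eps^2}.
\]
It dominates a binomial variable whose mean is exactly $(1-2\eps)/\eps^2$, and whose standard deviation is therefore at most $1/\eps$. It follows that $\E(1-\eps^2m(v,t))^+\le3\eps$.

A stream point $(v,t)$ is left unassigned with conditional probability $(1-\eps^2m(v,t))^+$. Define
\[
F(v)=\int_0^\Theta\big(1-\eps^2m(v,t)\big)^+dt.
\]
For good $v$ we have just shown that $\E F(v)\le3\eps\Theta$. One color belongs to $M(v,t)$ for a total time of at most $L$, so deleting it increases $F(v)$ by an amount in $[0,\eps^2L]=[0,c]$. Changing one triple therefore changes $F(v)$ by at most $c$. By Lemma~\ref{lem:mart}(c) and $Q\le5\Theta$, with probability at least $1-n\exp(-\eps^2\Theta/(3c^2))$ all good vertices have $F(v)\le4\eps\Theta$.

The unassigned points in $N(u)$ form a counting process whose rate has integral
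\[
\Lambda_u=\frac1\Delta\sum_{v\in N(u)}F(v).
\]
At most $\eps\Delta$ vertices are not good, and each has $F(v)\le\Theta$. So on the event above, $\Lambda_u\le5\eps\Theta$ for all $u$. By Lemma~\ref{lem:mart}(a) and Markov's inequality, with probability at least $1-ne^{-\eps\Theta}$ every $N(u)$ has at most $(e-1)\Lambda_u+\eps\Theta$ unassigned points. When both events hold, this number is at most $10\eps\Theta$.
\end{proof}

\subsection{The algorithm $\A$}\label{sec:final}

It remains to obtain the samples and the stream from a random order. Put
\[
h_0=\lceil\eps n\rceil,\qquad h=\lfloor(1-3\eps)\Theta n/\Delta\rfloor.
\]
Then $h\le h_0$ and $h_0+h\le2\eps n$. The first $h_0$ vertices are colored greedily from a \emph{backup palette}. The remaining arrivals are divided into \emph{epochs} of $h$ vertices, the last of which may be shorter. Each epoch has its own palette. The number of epochs is at most
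\begin{equation}\label{eq:epochs}
n/h\le(1+4\eps)\Delta/\Theta.
\end{equation}

Fix an epoch. List the vertices in order of arrival, beginning $h_0$ places before the epoch and continuing cyclically. This list is a uniformly random permutation of $V$. We turn it into a stream as follows. Generate times from a Poisson process of rate $n/\Delta$ on $[0,\infty)$. At each such time, suppose that $a$ distinct vertices have occurred so far. With probability $a/n$, repeat one of them chosen uniformly. Otherwise take the next vertex of the list, and call this point \emph{new}. The resulting vertices are independent and uniform in $V$, so this process is a stream.

The algorithm treats the epoch in three steps.
\begin{enumerate}[label=\arabic*.]
\item Generate the stream up to the time $\tau$ of its $h_0$-th new point. This uses only vertices that have already arrived. If $\tau<\eps\Delta/2$, send the whole epoch to the backup palette.
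\item Cut the samples for Lemma~\ref{lem:learn}, and then the $Q$ reserves, from disjoint parts of the stream on $[0,\eps\Delta/2]$. There is room for them, since $2\Theta+Qc\le6c\Theta=\eps\Delta/2$.
\item Apply Definition~\ref{def:stream} to the stream on $(\tau,\tau+\Theta]$, with time shifted by $\tau$. Whenever the stream needs a new point, wait for the next arrival. Give that vertex the color to which the point is assigned, or a backup color if it is unassigned. Stop when the epoch is exhausted. If time $\tau+\Theta$ comes first, send the rest of the epoch to the backup palette.
\end{enumerate}
Repeated points and reserve points may change the sets $I_i$, but they never change the color of a vertex. Every decision involves only vertices that have arrived. Thus $\A$ is an online algorithm, and its coloring is always proper.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix an epoch. The number of stream points up to time $\eps\Delta/2$ is Poisson with mean $\eps n/2$, so it is likely that $\tau\ge\eps\Delta/2$. After $\tau$, new points occur at rate at least $(1-2\eps)n/\Delta$ until $h$ more have occurred. So it is likely that all $h$ occur by time $\tau+\Theta$. Both statements follow from Chernoff bounds and $n>\eps\Delta$.

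To avoid conditioning on these events, let $\tau'=\max\{\tau,\eps\Delta/2\}$. This is a stopping time, so the stream after $\tau'$ is a fresh stream that is independent of the samples and reserves. Lemmas~\ref{lem:learn} and~\ref{lem:stream} therefore apply to the procedure on $(\tau',\tau'+\Theta]$. When the two timing events hold, $\A$ colors the whole epoch exactly as this procedure does.

By \eqref{eq:epochs} and a union bound, it is likely that the timing events and the conclusions of both lemmas hold in every epoch. No independence between epochs is needed. By the hypergeometric Chernoff bound, it is also likely that every vertex has at most $2\eps\Delta$ neighbors among the first $h_0$ arrivals. Assume that all these events hold.

By Lemma~\ref{lem:learn}(a) and $H\le\eps\Theta$, each epoch has
\[
Q\le\frac{(1+2\eps)\Theta}{cp}\le\frac{1+2\eps}{1-5\eps}\cdot\frac{q\Theta}\Delta.
\]
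So the total size of the epoch palettes is at most
\[
\frac{(1+4\eps)(1+2\eps)}{1-5\eps}\,q\le(1+12\eps)q\le\chi_\rho(G)+25\eps\Delta.
\]
By Lemma~\ref{lem:stream} and \eqref{eq:epochs}, every vertex has at most $2\eps\Delta+10\eps(1+4\eps)\Delta$ neighbors that use the backup palette. The greedy algorithm therefore needs at most $13\eps\Delta$ backup colors. The total is less than $\chi_\rho(G)+40\eps\Delta$, as required.
\end{proof}

\section{Applications}\label{sec:apps}

In each application, $d$ is a sufficiently large constant. Theorem~\ref{thm:main} then requires only that $\Delta/\ln n$ exceed a constant, and its failure probability is $e^{-\Omega(\Delta)}$. We apply it with a suitably smaller value of $\eps$, so it suffices to bound $\chi_\rho$.

\subsection{Edge coloring}

Write $\chi'_f(F)$ for the fractional chromatic number of the line graph of a hypergraph $F$.

\begin{corollary}\label{cor:hyper}
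Let $\mathcal H$ be a class of hypergraphs with nonempty edges of size at most $k$, with repeated edges allowed, that is closed under deleting edges. Let
\[
\gamma=\limsup_{D\to\infty}\frac1D\sup\{\chi'_f(F):F\in\mathcal H\text{ has maximum degree at most }D\}.
\]
For every $\eps>0$ there is a constant $N$ with the following property. Let $F\in\mathcal H$ have $m\ge2$ edges and maximum degree at most $D$, where $D\ge N\ln m$. Given $m$ and $D$, algorithm $\A$ edge colors $F$ in random order with at most $(\gamma+\eps)D$ colors, with probability at least $1-e^{-D/N}$.
\end{corollary}

If $F$ has $n$ vertices then $m\le nD$, so the degree condition holds when $D=\omega(\log n)$.

\begin{proof}
Let $G$ be the line graph of $F$, take $\Delta=kD$, and fix a small $\delta>0$. Let $W$ consist of the sampled edges all of whose vertices have degree at most $(1+\delta)\rho D$ in the sample. Since $\rho D=d/k$ is large, Chernoff's bound shows that each sampled edge lies in $W$ with conditional probability at least $1-\delta$. The edges of $W$ form a member of $\mathcal H$, so for large $d$ we have $\chi_f(G[W])\le(\gamma+\delta)(1+\delta)\rho D$. Proposition~\ref{prop:bounds}(c) gives
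\[
\chi_\rho(G)\le\frac{(\gamma+\delta)(1+\delta)}{1-\delta}\,D.\qedhere
\]
\end{proof}

F\"uredi, Kahn and Seymour \cite{FKS93} proved that in a weighted $k$-uniform hypergraph, the maximum weight of a fractional matching is at most $k-1+1/k$ times the maximum weight of a matching. Pad smaller edges with private vertices, and apply this to the fractional matching that equals $1/D$ on every edge. This gives $\chi'_f(F)\le(k-1+1/k)D$ for every hypergraph of rank $k$. For tightness, take a projective plane of order $k-1$ and repeat each line $D/k$ times. The result has maximum degree $D$ and $(k-1+1/k)D$ pairwise intersecting edges.

\subsection{Reed's bound}

\begin{corollary}\label{cor:reed}
For all $\eps,\eta>0$ there is a constant $N$ such that, if $\Delta\ge N\ln n$, then with probability at least $1-e^{-\Delta/N}$ algorithm $\A$ uses at most $(\Delta+\omega_\eta(G))/2+\eps\Delta$ colors in random order. If $G$ is perfect, it uses at most $\omega_\eta(G)+\eps\Delta$. Moreover, if $G$ has no induced $K_{2,\dots,2}$ with $t$ parts, then $\omega_\eta(G)\le\omega(G)+2t\eta\Delta$.
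\end{corollary}

\begin{proof}
We bound the cliques of the sample by the method of Kleitman and Winston \cite{KW82}. Fix $v$. For $X\subseteq N(v)$, let $P_X$ be the set of common neighbors of $X+v$. Let $S_X$ consist of the vertices of $P_X$ that are nonadjacent to at most $\eta\Delta$ other vertices of $P_X$. Then $S_X$ is disjoint from $X+v$, and $|S_X|\le\min\{\omega_\eta,\Delta\}$.

Given a clique $C\subseteq N(v)$, start from $X=\emptyset$. As long as $C$ has a vertex in $P_X\setminus S_X$, add one such vertex to $X$. Each step removes more than $\eta\Delta$ vertices from $P_X$. So we end with a set $X\subseteq C$ such that $|X|\le1/\eta$ and $C\subseteq X\cup S_X$.

Fix a small $\delta>0$ and condition on $v\in V_\rho$. Consider the event that some $X\subseteq N(v)\cap V_\rho$ of size at most $1/\eta$ has $|S_X\cap V_\rho|>\rho\omega_\eta+\delta d$. By Chernoff's bound and a union bound, its probability is at most
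\[
\sum_{a\le1/\eta}(\rho\Delta)^ae^{-\delta^2d/3},
\]
which tends to $0$ as $d\to\infty$. Let $W$ consist of the sampled vertices that have at most $(1+\delta)d$ sampled neighbors and lie in no sampled clique larger than $\rho\omega_\eta+2\delta d$. For large $d$, we have shown that $\Pr[v\in W\mid v\in V_\rho]\ge1-\delta$.

Every graph satisfies $\chi_f\le(\Delta+1+\omega)/2$ in terms of its own maximum degree and clique number \cite[Section~21.3]{MR02}. Hence
\[
\chi_f(G[W])\le\frac{(1+3\delta)d+\rho\omega_\eta+1}2.
\]
If $G$ is perfect, then $\chi_f(G[W])\le\rho\omega_\eta+2\delta d$. Proposition~\ref{prop:bounds}(c) gives both bounds on the number of colors.

For the last statement, let $S$ attain $\omega_\eta$, and take a maximal induced matching in the complement of $G[S]$. It has fewer than $t$ edges. Delete its vertices and their neighbors in the complement. This removes at most $2t\eta\Delta$ vertices, and by maximality the remaining ones form a clique of $G$.
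\end{proof}

\subsection{The dense case}

Let $\chi^{+\eta}(G)$ be the largest chromatic number of a graph obtained from $G$ by adding at most $\eta n^2$ edges.

\begin{corollary}\label{cor:dense}
Fix $\eps,\eta>0$. On every $n$-vertex graph $G$ presented in random order, $\A$ uses at most $\chi^{+\eta}(G)+\eps n$ colors with probability $1-e^{-\Omega(n)}$.
\end{corollary}

\begin{proof}
Take $\Delta=n$, and fix a small $\delta>0$ with $1/\delta$ an integer. Let $w$ attain $\chi_\rho(G)$, scaled so that $\E\,\alpha_w(V_\rho)=1$ and $w(V)=\chi_\rho(G)$.

Let $X=\{v:w(v)>2\}$. The sample misses $X$ with probability at least $1/2$. Considering the samples that meet $X$ exactly once gives $1\ge\rho w(X)/2$, so $w(X)\le2n/d$. Define $w'$ by setting the weights in $X$ to zero and rounding the others down to multiples of $\delta$. Call an independent set \emph{heavy} if its $w'$-weight is at least $1+\delta$. Every heavy set contains a heavy set of size at most $s_0=1/\delta+1$.

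The clique removal lemma (see \cite{CF13}) says that a graph on $O(n)$ vertices with $o(n^s)$ copies of $K_s$ can be made $K_s$-free by deleting $o(n^2)$ edges. For $2\le s\le s_0$ there are boundedly many tuples of $s$ rounded weights with sum at least $1+\delta$. For each tuple, apply the lemma to the $s$-partite graph whose parts are copies of the corresponding weight classes and whose edges are the nonedges of $G$. We obtain a constant $\sigma=\sigma(\delta,\eta)\in(0,\delta)$ with the following property. If there are at most $\sigma n^s$ heavy $s$-sets for each $s\le s_0$, then adding at most $\eta n^2$ edges destroys all heavy sets of sizes $2,\dots,s_0$.

This hypothesis holds for large $d$. Indeed, suppose that there are more than $\sigma n^s$ heavy $s$-sets. The number of them inside $V_\rho$ has mean at least $\sigma d^s$ and variance $O_s(d^{2s-1})$. By Chebyshev's inequality, it is positive with probability $1-O_{\sigma,s}(1/d)$. Then $\E\,\alpha_w(V_\rho)>1$, a contradiction.

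Add these edges, and set to zero the weights of the at most $\sigma n$ heavy singletons. Every independent set of the new graph now has weight less than $1+\delta$, while the total weight is at least $\chi_\rho(G)-2n/d-3\delta n$. Hence
\[
\chi_\rho(G)\le(1+\delta)\chi^{+\eta}(G)+3\delta n+\frac{2n}d\le\chi^{+\eta}(G)+4\delta n+\frac{2n}d.\qedhere
\]
\end{proof}

\section{Further Work}\label{sec:further}

\subsection{The role of the hypotheses}

Some lower bound on the degree in terms of $n$ is needed, already for edge coloring simple graphs in random order \cite{BGW21}. Two simple examples explain the other features of Theorem~\ref{thm:main}.

\paragraph{The order must be random.}
Call $D/2$ parallel edges a bundle. Present bundles $u_1u_2$ and $v_1v_2$, and let $s$ be the number of colors they share. With probability $1/2$, continue with a bundle $u_2v_1$, which forces $3D/2-s$ colors. Otherwise continue with bundles $u_2x$ and $xv_1$. The bundle $u_2x$ shares at most $D/2-s$ colors with $v_1v_2$, so this forces $D+s$ colors. Every online algorithm therefore uses at least $5D/4$ colors in expectation. Both multigraphs are bipartite with maximum degree $D$, so Corollary~\ref{cor:hyper} fails against an oblivious adversary.

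\paragraph{The parameter $\chi_\rho$ cannot be replaced by $\chi$.}
Let $G$ be the complement of $n/4$ disjoint paths on four vertices, so that $\chi(G)=n/2$. Different paths cannot share colors. With probability $1/2$, the first two vertices of a given path to arrive are consecutive on it. Given everything the algorithm has seen at that moment, they form the middle pair with probability $1/3$ and an end pair with probability $2/3$. The path needs three colors if its middle pair gets a common color, or if an end pair does not. So every online algorithm uses at least $n/2+n/24$ colors in expectation, even in random order.

\subsection{Open problems}

Our algorithm evaluates partition functions of the training samples, and we do not know for which classes this step can be made efficient. It would also be interesting to obtain a multiplicative version of Theorem~\ref{thm:main} that is informative when $\chi=o(\Delta)$, as it is for triangle-free graphs. Finally, the conclusion of Corollary~\ref{cor:hyper} holds in adversarial order for simple graphs \cite{BSVW24} but not for bipartite multigraphs. Which classes have this stronger property?

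\end{document}
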